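\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipzero}{\operatorname{Lip}_0}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\diam}{\operatorname{diam}}
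\newcommand{\dist}{\operatorname{dist}}

\title{A metric characterisation of property (K) in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Lipschitz-free space over a complete metric space $M$
fails Kwapie\'n's property (K) if and only if $M$ contains $\bb$ pairwise
disjoint curve fragments, where $\bb$ is the bounding number. For
separable $M$, property (K) is equivalent to strong weak compact
generation, and both hold exactly when $M$ is the union of a countably
$1$-rectifiable set and a purely $1$-unrectifiable set. This replaces the
product condition of Kania and K\k{a}kol by a necessary and sufficient
one. The proof describes Mackey convergence through derivatives along
fragments, and shows that every Lipschitz-free space with (K) has the
Dunford--Pettis property and is weakly sequentially complete. We also
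construct a compact planar set whose Lipschitz-free space fails (K)
although the set contains no product of the kind they consider. This
answers one of their questions.
\end{abstract}
\maketitle

\section{Introduction}

Property (K) of Kwapie\'n \cite[Section~2]{KP} asks that every weak*-null
sequence in the dual of a Banach space have a convex block subsequence
which is null in the Mackey topology, that is, uniformly on weakly compact
sets. Schur spaces have it. So do the strongly weakly compactly generated
(SWCG) spaces of Schl\"uchtermann and Wheeler \cite{SW}, such as
$L_1[0,1]$, and all their subspaces \cite[Corollary~2.3]{AR}.

Kania and K\k{a}kol \cite[Theorem~1]{KK} recently proved that the
Lipschitz-free space $\F(M)$ fails (K) if $M$ contains a bi-Lipschitz copy
of $C\times K$, with $C\subset\R$ closed of positive measure and $K$ a
Cantor metric space. In the other direction, Aliaga, Gartland, Petitjean
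and Proch\'azka \cite[Theorem~C]{AGPP} showed that $\F(M)$ is Schur when
$M$ is complete and purely $1$-unrectifiable. Property (K) was also known
in cases where $\F(M)$ can be identified, for example when
$M=\R\times\Z^m$ \cite[Theorem~2]{KK}. We decide the property for every
metric space. It depends only on the number of disjoint pieces of
rectifiable curves in the completion.

Banach spaces are real and $\N=\{1,2,\ldots\}$. We write $|E|$ for Lebesgue
measure and $\HH$ for one-dimensional Hausdorff measure. A \emph{curve
fragment}, or simply a \emph{fragment}, is a bi-Lipschitz image of a
compact subset of $\R$ of positive measure. The \emph{bounding number}
$\bb$ is the least size of a subset of $\N^\N$ that no single function
eventually dominates. It is regular and satisfies
$\aleph_1\leqslant\bb\leqslant2^{\aleph_0}$; see \cite{Blass}. Passing to
the completion does not change $\F(M)$, so there is no loss in assuming
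completeness.

\begin{maintheorem}\label{thm:general}
Let $M$ be a complete metric space. Then $\F(M)$ fails property (K) if and
only if $M$ contains $\bb$ pairwise disjoint curve fragments. In that case
$K_2(\F(M))=1$.
\end{maintheorem}

Here $K_2\in[0,1]$ is the measure of failure of (K) from \cite{CKR},
recalled in Section~\ref{sec:prelim}. Thus it takes only the values $0$
and $1$ on Lipschitz-free spaces. The lower bound obtained in
\cite[Section~3]{KK} is the reciprocal of the distortion of the embedded
product.

The cardinal $\bb$ is already visible for a star of $\kappa$ unit segments
with the path metric, whose Lipschitz-free space is the $\ell_1$-sum of
$\kappa$ copies of $L_1[0,1]$. Frankiewicz and Plebanek \cite{FP} showed
that this sum has (K) for $\kappa<\mathfrak p$, the pseudointersection
number, and, refining an example of Pe{\l}czy\'nski, that it fails (K) for
$\kappa=\bb$; see \cite[Section~1]{AR}. By Theorem~\ref{thm:general}, the
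exact condition is $\kappa<\bb$. For separable spaces no set theory is
involved.

\begin{maintheorem}\label{thm:separable}
For a complete separable metric space $M$, the following are equivalent:
\begin{enumerate}
\item $\F(M)$ is SWCG;
\item $\F(M)$ is isomorphic to a subspace of an SWCG space;
\item $\F(M)$ has property (K);
\item every family of pairwise disjoint fragments in $M$ is countable;
\item $M$ is the union of a countably $1$-rectifiable set and a purely
$1$-unrectifiable set.
\end{enumerate}
If these conditions fail and a metric space $N$ contains a bi-Lipschitz
copy of $M$, then $\F(N)$ fails (K), it embeds into no SWCG space and no
$L_1$-space, and $\Lipzero(N)$ is not isomorphic to $\ell_\infty$.
\end{maintheorem}

Taking $M=C\times K$ in the last assertion gives \cite[Theorem~1]{KK}. On
the positive side, every complete metric space of $\sigma$-finite length
has an SWCG Lipschitz-free space. Weakly compact subsets of $\F(M)$ are
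always separable \cite[Section~2]{ANPP}, so $\F(M)$ is never SWCG for
non-separable $M$. Theorem~\ref{thm:separable} therefore determines all
SWCG Lipschitz-free spaces.

The positive halves of both theorems come from the following criterion.

\begin{maintheorem}\label{thm:mackey}
Let $M$ be a complete metric space in which no compact set contains
uncountably many pairwise disjoint fragments; this holds whenever $\F(M)$
has (K). A weak*-null sequence $(f_n)$ in $\Lipzero(M)$ is Mackey-null if
and only if
\[
 \int_C|(f_n\circ\gamma)'(s)|\,ds\longrightarrow0
\]
for every bi-Lipschitz map $\gamma$ from a compact set $C\subset\R$ into
$M$. Moreover, $\F(M)$ has the Dunford--Pettis property and is weakly
sequentially complete.
\end{maintheorem}

If $M$ has no fragments, the integral condition is void and we recover the
Schur theorem of \cite{AGPP}. Mason \cite{Mason} proved the
Dunford--Pettis property of $\F(M)$ for all $M\subset\R^n$. The class of
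spaces in Theorem~\ref{thm:mackey} is different: it excludes the square,
but it involves no restriction on dimension.

Finally, \cite[Question~6.1]{KK} asks whether a compact planar set whose
Lipschitz-free space fails (K) must contain a product $C\times K$ as above.
It need not.

\begin{maintheorem}\label{thm:example}
There is a compact set $M\subset\R^2$ such that $\F(M)$ fails (K), while
$M$ contains no bi-Lipschitz copy of $C\times K$ with $C\subset\R$ closed
of positive measure and $K$ a metric space having a non-isolated point.
\end{maintheorem}

\section{Preliminaries}\label{sec:prelim}

Let $(M,d)$ be a complete metric space with base point $o$, and let
$B(p,r)$ denote the open ball. The space $\Lipzero(M)$ of real Lipschitz
functions vanishing at $o$, normed by the Lipschitz constant $\Lip(f)$, is
the dual of the closed span $\F(M)$ of the evaluations $\delta_p$. For an
arbitrary Lipschitz function $f$ we put
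$\langle f,\mu\rangle=\langle f-f(o),\mu\rangle$.

We use the following standard facts from \cite{Weaver}. Real Lipschitz
functions extend from subsets with the same constant (McShane's theorem),
so $\F(Q)\subset\F(M)$ isometrically when $o\in Q\subset M$. On bounded
subsets of $\Lipzero(M)$, weak* convergence is pointwise convergence. The
convex hull of the \emph{molecules} $(\delta_x-\delta_y)/d(x,y)$,
$x\ne y$, is dense in the closed unit ball $B_{\F(M)}$.

A convex block subsequence of $(f_m)$ is a sequence $(G_k)$ in which $G_k$
is a convex combination of $\{f_m:m\in E_k\}$, for finite sets $E_k$ with
$\max E_k<\min E_{k+1}$. A weak*-null sequence $(G_k)$ in $X^*$ is
Mackey-null exactly when $\langle G_k,x_k\rangle\to0$ for all weakly null
sequences $(x_k)$ in $X$ \cite[Lemma~2.1]{KK}. Accordingly, one defines
\cite[Section~3]{CKR}
\[
 K_2(X)=\sup_{(f_m)}\ \inf_{(G_k)}\ \sup_{(x_k)}\
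 \limsup_k|\langle G_k,x_k\rangle|,
\]
where $(f_m)$ is weak*-null in $B_{X^*}$, $(G_k)$ is a convex block
subsequence of it, and $(x_k)$ is weakly null in $B_X$. If $X$ has (K),
then $K_2(X)=0$.

The space $X$ is SWCG when the Mackey topology is metrisable on $B_{X^*}$.
Such spaces are weakly sequentially complete \cite{SW}. Subspaces of SWCG
spaces have (K) \cite[Corollary~2.3]{AR}, and so do separable subspaces of
arbitrary $L_1$-spaces \cite[Lemma~2.4]{KK}. We also need the compact
reduction theorem of Aliaga, No\^us, Petitjean and Proch\'azka.

\begin{theorem}[{\cite[Theorem~2.3]{ANPP}}]\label{thm:tight}
If $M$ is complete, $W\subset\F(M)$ is weakly compact and $\varepsilon>0$,
then $W\subset\F(Q)+\varepsilon B_{\F(M)}$ for some compact $Q\subset M$.
\end{theorem}

On a fragment $\Gamma=\gamma(C)$, the measure $\HH$ is comparable to the
image of Lebesgue measure. Hence a compact subset of $\Gamma$ of positive
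$\HH$-measure is a fragment, and a Borel subset of positive measure
contains fragments of arbitrarily small diameter. A family of fragments is
\emph{almost disjoint} if distinct members have $\HH$-null intersection.
A fragment $\Gamma$ is \emph{$\theta$-steep} for a function $f$ if
\[
 |f(p)-f(q)|\geqslant\theta\,d(p,q)\qquad(p,q\in\Gamma).
\]

A set is \emph{countably $1$-rectifiable} if, apart from an $\HH$-null set,
it is covered by countably many Lipschitz images of subsets of $\R$. It is
\emph{purely $1$-unrectifiable} if it meets every such image in an
$\HH$-null set. By Kirchheim's theorem \cite{Kirchheim}, a Borel subset of
$M$ which contains no fragment is purely $1$-unrectifiable; see
\cite[Section~1.3]{AGPP}.

\begin{lemma}\label{lem:local}
Let $C\subset\R$ be compact and let $F:C\times C\to\R$ be continuous.
Suppose that, for every $s$ in a subset of $C$ of positive measure,
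$F(s,t)\geqslant0$ for all $t\in C$ sufficiently near $s$. Then
$F\geqslant0$ on $C'\times C'$ for some compact $C'\subset C$ with
$|C'|>0$.
\end{lemma}

\begin{proof}
Let $C_j$ consist of those $s\in C$ for which $F(s,t)\geqslant0$ whenever
$t\in C$ and $|t-s|<1/j$. These sets are compact, and one of them has
positive measure. Intersect it with a suitable closed interval of length
less than $1/j$.
\end{proof}

A Lipschitz function on a compact set $C\subset\R$ is differentiable,
relative to $C$, almost everywhere. Its derivative agrees almost everywhere
on $C$ with that of any Lipschitz extension. The next lemma is a form of
Godard's representation \cite{Godard}; compare \cite[Lemma~3.1]{KK}.

\begin{lemma}\label{lem:J}
Let $\gamma:C\to M$ be a bi-Lipschitz parametrisation of a fragment. There
is an operator $J_\gamma:L_1(C)\to\F(M)$ with
$\norm{J_\gamma}\leqslant\Lip(\gamma)$ and
$J_\gamma^*f=(f\circ\gamma)'$. The seminorm
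\[
 p_\gamma(f)=\int_C|(f\circ\gamma)'(s)|\,ds
\]
is continuous for the Mackey topology of $\Lipzero(M)$.
\end{lemma}

\begin{proof}
Let $I$ be the convex hull of $C$. Extend $s\mapsto\delta_{\gamma(s)}$
affinely over the gaps of $C$ to a $\Lip(\gamma)$-Lipschitz map
$\bar\gamma:I\to\F(M)$. Sending the indicator of $(s,t]$ to
$\bar\gamma(t)-\bar\gamma(s)$ defines an operator on $L_1(I)$ of norm at
most $\Lip(\gamma)$. Its adjoint sends $f$ to the derivative of
$\langle f,\bar\gamma(\cdot)\rangle$, which is a Lipschitz extension of
$f\circ\gamma$. Let $J_\gamma$ be the restriction to $L_1(C)$. Then
$p_\gamma(f)$ is the supremum of $f$ over the weakly compact set
$J_\gamma(B_{L_\infty(C)})$.
\end{proof}

We fix one parametrisation $\gamma$ for each fragment $\Gamma$ and write
$p_\Gamma=p_\gamma$.

\section{Separated systems of fragments}

Call a family $\mathcal S$ of infinite subsets of $\N$ \emph{unbounded} if
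no single function eventually dominates the increasing enumerations of all
its members. The least size of such a family is $\bb$, and the family of
all infinite sets is unbounded.

\begin{definition}\label{def:system}
Let $0<\theta<1$. A \emph{$\theta$-system} in $M$ is a family of fragments
$(\Gamma_S)_{S\in\mathcal S}$, indexed by an unbounded family
$\mathcal S$, for which there are a $1$-Lipschitz function $\pi$ on
$\bigcup_S\Gamma_S$ and numbers $d_b>0$, $b\in\N$, such that
\begin{enumerate}
\item every $\Gamma_S$ is $\theta$-steep for $\pi$;
\item $\dist(\Gamma_S,\Gamma_U)\geqslant d_b$ whenever $b\in S\setminus U$.
\end{enumerate}
\end{definition}

In particular, a $\theta$-system consists of at least $\bb$ pairwise
disjoint fragments. The rule that selects an oscillation on each fragment
in the next proof is that of \cite[Section~3]{KK}. The function $\pi$ takes
the place of the first coordinate of their product.

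\begin{proposition}\label{prop:failure}
If $M$ contains a $\theta$-system, then $K_2(\F(M))\geqslant\theta$. In
particular, $\F(M)$ fails (K).
\end{proposition}

\begin{proof}
Put $\varepsilon_b=\min(2^{-b},d_1,\ldots,d_b)$ and
$w_b(x)=\dist(x,2\varepsilon_b\Z)$ for $x\in\R$. Then
$0\leqslant w_b\leqslant\varepsilon_b$ and $|w_b'|=1$ almost everywhere.
The integrals of $w_b'$ over any fixed interval tend to zero, so
$w_b'\to0$ weak* in $L_\infty(\R)$.

Let $b(m,S)$ be the least element of $S$ that is at least $m$, and define
\[
 f_m=w_{b(m,S)}\circ\pi\quad\text{on }\Gamma_S\qquad(S\in\mathcal S).
\]
Take $p\in\Gamma_S$ and $q\in\Gamma_U$. If $b(m,S)=b(m,U)$, then
$|f_m(p)-f_m(q)|\leqslant d(p,q)$ because $\pi$ is $1$-Lipschitz. If
$b=b(m,S)<b(m,U)$, then $b\in S\setminus U$ and both values lie in
$[0,\varepsilon_b]$. Hence
$|f_m(p)-f_m(q)|\leqslant d_b\leqslant d(p,q)$. Thus $f_m$ is
$1$-Lipschitz. Extend it to $M$ with the same constant and truncate the
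extension to $[0,\varepsilon_m]$. The sequence $(f_m-f_m(o))$ is weak*-null
in the unit ball of $\Lipzero(M)$.

Let $(G_k)$ be a convex block subsequence of $(f_m)$ with index sets $E_k$.
If $S$ meets all but finitely many of the disjoint intervals
$[\min E_k,\max E_k)$, then its $n$th element is at most $\max E_{2n}$ for
large $n$. As $\mathcal S$ is unbounded, some $S\in\mathcal S$ misses
infinitely many of these intervals. Put $b_k=b(\max E_k,S)$, so that
$b_k\to\infty$. For infinitely many $k$ we have $b(m,S)=b_k$ for all
$m\in E_k$, and then $G_k=w_{b_k}\circ\pi$ on $\Gamma_S$.

Let $C=\pi(\Gamma_S)$ and let $\gamma:C\to\Gamma_S$ be the inverse of
$\pi|_{\Gamma_S}$. By steepness, $\gamma$ is bi-Lipschitz,
$\Lip(\gamma)\leqslant1/\theta$ and $|C|>0$. The vectors
\[
 x_k=\theta|C|^{-1}J_\gamma(w_{b_k}'|_C)
\]
lie in $B_{\F(M)}$. They form a weakly null sequence, since $w_{b_k}'|_C$
tends weakly to zero in $L_1(C)$. For the infinitely many $k$ found above,
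\[
 \langle G_k,x_k\rangle=\theta|C|^{-1}\int_C(w_{b_k}')^2=\theta.\qedhere
\]
\end{proof}

It remains to extract systems from arbitrary large families of fragments.
Distance functions supply the function $\pi$.

\begin{lemma}\label{lem:steep}
Let $Z$ be dense in $M$ and let $0<\theta<1$. Every fragment in $M$
contains a fragment which is $\theta$-steep for $d(\cdot,z)$ for some
$z\in Z$.
\end{lemma}

\begin{proof}
Let $\gamma:C\to M$ parametrise the fragment. Put $h_z=d(\gamma(\cdot),z)$
and $L=\sup_{z\in Z}\norm{h_z'}_{L_\infty(C)}$. Extending each $h_z$
affinely over the gaps and integrating, we obtain for $s<t$ in $C$
\[
 d(\gamma(s),\gamma(t))=\sup_{z\in Z}|h_z(t)-h_z(s)|
 \leqslant L(t-s)+\Lip(\gamma)\,\bigl|[s,t]\setminus C\bigr|.
\]
At each density point $s$ of $C$ we therefore have
$\limsup_{t\to s}d(\gamma(s),\gamma(t))/|t-s|\leqslant L$. In particular,
$L>0$. Choose $z\in Z$ such that $|h_z'|>\theta L$ on a set of positive
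measure. If a density point $s$ of $C$ lies in this set, then
$|h_z(t)-h_z(s)|\geqslant\theta\,d(\gamma(t),\gamma(s))$ for all $t\in C$
near $s$. Apply Lemma~\ref{lem:local}.
\end{proof}

The following perfect set argument is a counterpart of the dichotomy of
Burgess and Mauldin \cite{BM} for orthogonal measures.

\begin{lemma}\label{lem:perfect}
Let $\kappa$ be an infinite cardinal and let $M$ be a complete metric space
with a dense subset of size at most $\kappa$. If $M$ contains an almost
disjoint family of more than $\kappa$ fragments, then for every
$0<\theta<1$ some compact subset of $M$ contains a $\theta$-system.
\end{lemma}

\begin{proof}
Shrink each fragment as in Lemma~\ref{lem:steep}. By the pigeonhole
principle, we obtain a function $\pi=d(\cdot,z)$, a number $c>0$ and an
almost disjoint family $\A$ of more than $\kappa$ fragments $\Gamma$, each
$\theta$-steep for $\pi$ and satisfying $|\pi(\Gamma)|\geqslant c$.

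Let $\mathcal K$ be the space of non-empty compact subsets of $M$ with the
Hausdorff metric. It is complete and has a base of size at most $\kappa$.
Remove from $\A$ every member that has a neighbourhood containing at most
$\kappa$ members of $\A$. At most $\kappa$ members are removed, so we may
assume that $\A$ has no isolated points.

For finite binary words $\sigma$ we choose open sets
$\mathcal U_\sigma\subset\mathcal K$ meeting $\A$, with
$\mathcal U_{\sigma i}\subset\mathcal U_\sigma$ and
$\diam\mathcal U_\sigma\leqslant2^{-|\sigma|}$. We also choose open sets
$V_\sigma\subset\R$ with $|V_\sigma|<c\,4^{-|\sigma|-1}$ and numbers
$e_\sigma>0$ such that
\begin{equation}\label{eq:scheme}
 d(p,q)+\dist(\pi(p),\R\setminus V_\sigma)\geqslant e_\sigma
 \qquad\bigl(p\in\Lambda\in\overline{\mathcal U_{\sigma0}},\
 q\in\Lambda'\in\overline{\mathcal U_{\sigma1}}\bigr).
\end{equation}
Given $\mathcal U_\sigma$, take distinct
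$\Gamma,\Gamma'\in\A\cap\mathcal U_\sigma$. The set
$\pi(\Gamma\cap\Gamma')$ is null, so it lies in an open set $V_\sigma$ of
the required measure. The left side of \eqref{eq:scheme} is a Lipschitz
function of $(p,q)$ which is strictly positive on the compact set
$\Gamma\times\Gamma'$. Hence \eqref{eq:scheme} holds, for some
$e_\sigma>0$, when $\mathcal U_{\sigma0}$ and $\mathcal U_{\sigma1}$ are
sufficiently small balls around $\Gamma$ and $\Gamma'$.

For $S\subset\N$, let $\Lambda_S$ be the unique element of $\mathcal K$
that lies in $\overline{\mathcal U_\sigma}$ for all initial segments
$\sigma$ of the indicator of $S$. The map $S\mapsto\Lambda_S$ is
continuous, so $\bigcup_S\Lambda_S$ is compact. Each $\Lambda_S$ is a limit
of members of $\A$. It therefore satisfies the steepness inequality for
$\pi$. Also $|\pi(\Lambda_S)|\geqslant c$, because every open set
containing $\pi(\Lambda_S)$ contains $\pi(\Gamma)$ for some $\Gamma\in\A$.

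The open set $V=\bigcup_\sigma V_\sigma$ has measure at most $c/2$. Thus
$\Gamma_S=\Lambda_S\setminus\pi^{-1}(V)$ is a compact set which $\pi$ maps
bi-Lipschitzly onto a set of positive measure. It is a $\theta$-steep
fragment. If $b\in S\setminus U$, the indicators of $S$ and $U$ split after
a word of length less than $b$, and \eqref{eq:scheme} gives
$\dist(\Gamma_S,\Gamma_U)\geqslant\min_{|\sigma|<b}e_\sigma>0$. The
fragments $\Gamma_S$ with $S$ infinite form a $\theta$-system.
\end{proof}

\begin{lemma}\label{lem:large}
If a complete metric space $M$ contains an almost disjoint family of $\bb$
fragments, then it contains a $\theta$-system for every $0<\theta<1$.
\end{lemma}

\begin{proof}
Let $\A$ be such a family. Suppose first that some closed set
$N\subset M$ of density less than $\bb$ meets $\bb$ members of $\A$ in
positive measure. These intersections are almost disjoint fragments in $N$,
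so Lemma~\ref{lem:perfect} applies.

Otherwise, choose fragments $\Gamma_\alpha$, $\alpha<\bb$, recursively. The
closure $N_\alpha$ of $\{o\}\cup\bigcup_{\beta<\alpha}\Gamma_\beta$ has
density less than $\bb$, so some member of $\A$ meets it in a null set.
That member contains a fragment $\Gamma_\alpha$ disjoint from $N_\alpha$,
and $\dist(\Gamma_\alpha,N_\alpha)>0$ by compactness. Since $\bb$ is
regular and uncountable, there is $r>0$ such that this distance is at least
$r$ for $\bb$ indices $\alpha$. Keep only these fragments. Any two of them
are at distance at least $r$.

By Lemma~\ref{lem:steep}, we may shrink each $\Gamma_\alpha$ so that it has
diameter at most $r$ and is $\theta$-steep for some $d(\cdot,z_\alpha)$. On
$\Gamma_\alpha$ put $\pi=d(\cdot,z_\alpha)-\dist(z_\alpha,\Gamma_\alpha)$.
This function takes values in $[0,r]$, so it is $1$-Lipschitz on the union
of the fragments. Index the fragments by an unbounded family of size $\bb$
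and take $d_b=r$ for all $b$.
\end{proof}

\section{Mackey convergence along fragments}

We first show that a function can be made almost flat near a compact set on
which it has no steep fragments. Approximation by infima over paths goes
back, in this setting, to Bate \cite[Lemma~3.4]{Bate}; see also
\cite[Section~2]{AGPP} and the general approximation theorem of Bate,
Eriksson-Bique and Soultanis \cite{BES}. We give a direct proof of the form
we need.

\begin{lemma}\label{lem:flat}
Let $Q$ be a compact metric space, let $f:Q\to\R$ be $1$-Lipschitz and let
$0<\theta<1$. Suppose that a non-empty compact set $A\subset Q$ contains no
fragment that is $\theta$-steep for $f$. For every $\eta>0$ there are $r>0$
and a $1$-Lipschitz function $g$ on $Q$ such that
$\norm{f-g}_\infty\leqslant\eta$ and $g$ is $\theta$-Lipschitz on $B(a,r)$
for every $a\in A$.
\end{lemma}

\begin{proof}
Fix $j\in\N$. Call a pair $(x,y)$ \emph{cheap} if $x,y\in B(a,1/j)$ for
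some $a\in A$. Put $c_j(x,y)=\theta\,d(x,y)$ for cheap pairs and
$c_j(x,y)=d(x,y)$ for all others. Define
\[
 g_j(x)=\inf\Bigl\{f(x_0)+\sum_{i=1}^nc_j(x_{i-1},x_i):
 n\geqslant0,\ x_0,\ldots,x_n\in Q,\ x_n=x\Bigr\}.
\]
Then $\min f\leqslant g_j\leqslant f$ and
$|g_j(x)-g_j(y)|\leqslant c_j(x,y)$. It suffices to find $j$ with
$g_j\geqslant f-\eta$. If there is none, then for every $j$ there is a
chain $x_0,\ldots,x_n$ with
\begin{equation}\label{eq:chain}
 f(x_n)-f(x_0)>\eta+\sum_{i=1}^nc_j(x_{i-1},x_i).
\end{equation}
Its length $\ell_j=\sum_id(x_{i-1},x_i)$ lies between $\eta$ and
$\theta^{-1}\diam Q$.

Embed $Q$ isometrically in a Banach space and extend $f$ to a $1$-Lipschitz
function on that space. Let $\xi_j$ be the polygonal path through the $j$th
chain, parametrised on $[0,1]$ with constant speed $\ell_j$. Let $T_j$ be
the set of times spent on cheap steps. Then $\xi_j(T_j)$ lies within $1/j$
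of $A$, and the sum in \eqref{eq:chain} equals
$\ell_j(1-(1-\theta)|T_j|)$.

The paths take values in the compact closed convex hull of $Q$. By the
Arzel\`a--Ascoli theorem we may pass to a subsequence along which
$\ell_j\to\ell>0$ and $\xi_j$ converges uniformly to an $\ell$-Lipschitz
path $\xi$. Put $T=\xi^{-1}(A)$. A point outside $T$ belongs to only
finitely many $T_j$, so $\limsup_j|T_j|\leqslant|T|$. Passing to the limit
in \eqref{eq:chain} gives
\[
 \int_0^1(f\circ\xi)'\geqslant\eta+\ell(1-|T|)+\theta\ell|T|.
\]
As $(f\circ\xi)'\leqslant\ell$ almost everywhere, it follows that
$(f\circ\xi)'>\theta\ell$ on a subset of $T$ of positive measure.
Lemma~\ref{lem:local} gives a compact set $T'\subset T$ with $|T'|>0$ and
\[
 d(\xi(s),\xi(t))\geqslant|f(\xi(s))-f(\xi(t))|
 \geqslant\theta\ell|s-t|\geqslant\theta\,d(\xi(s),\xi(t))
 \qquad(s,t\in T').
\]
Thus $\xi(T')\subset A$ is a $\theta$-steep fragment for $f$, contrary to
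the hypothesis.
\end{proof}

The next lemma is a gliding hump argument. Its use of cut-off functions
follows Bourgain's construction \cite{Bourgain}, which Mason \cite{Mason}
adapted to $\F(\R^n)$. Here Lemma~\ref{lem:flat} replaces mollification.

\begin{lemma}\label{lem:hump}
Let $Q$ be a compact metric space and let $(f_n)$ be $1$-Lipschitz
functions on $Q$ with $\norm{f_n}_\infty\to0$. Assume the following.
\begin{enumerate}
\item[$(*)$] For every Borel probability measure $\lambda$ on $Q$, every
$0<\theta<1$ and all sufficiently large $n$, there is a compact set
$A\subset Q$ with $\lambda(Q\setminus A)<\theta$ which contains no
fragment that is $\theta$-steep for $f_n$.
\end{enumerate}
Let $\nu_n$ be convex combinations of molecules of $Q$, and put
$c=\limsup_n|\langle f_n,\nu_n\rangle|$. Then some $2$-Lipschitz function
$h$ on $Q$ satisfies $\limsup_n|\langle h,\nu_n\rangle|\geqslant c/2$.
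\end{lemma}

\begin{proof}
We may assume that $|\langle f_n,\nu_n\rangle|\to c\in(0,1]$. Write
\[
 \nu_n=\sum_ia_{n,i}
 \frac{\delta_{x_{n,i}}-\delta_{y_{n,i}}}{d(x_{n,i},y_{n,i})},
 \qquad a_{n,i}\geqslant0,\quad\sum_ia_{n,i}=1,
\]
and let $\lambda_n$ be the probability measure that puts mass $a_{n,i}$ at
$x_{n,i}$. Passing to a subsequence, assume that $\lambda_n$ converges
weak* to a probability measure $\lambda$. For Lipschitz functions
$\psi\geqslant0$ and $g$ we have
\begin{equation}\label{eq:leibniz}
 |\psi(x)g(x)-\psi(y)g(y)|
 \leqslant\psi(x)|g(x)-g(y)|+\norm{g}_\infty\Lip(\psi)\,d(x,y).
\end{equation}
If $\Lip(g)\leqslant1$, this gives
\begin{equation}\label{eq:cutoff}
 |\langle\psi g,\nu_n\rangle|
 \leqslant\int\psi\,d\lambda_n+\norm{g}_\infty\Lip(\psi).
\end{equation}

Put $\theta_k=2^{-k-2}c$ and $\Theta_k=\theta_1+\cdots+\theta_k<c/4$, with
$\Theta_0=0$. Starting from $h_0=0$, $A_0=Q$ and $r_0=1$, we construct
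increasing indices $n_k$, functions $h_k$, compact sets $A_k$ and radii
$r_k>0$ such that:
\begin{enumerate}
\item[(a)] $\lambda(Q\setminus A_k)\leqslant\Theta_k$, and $h_k$ is
$2\Theta_k$-Lipschitz on $B(a,r_k)$ for every $a\in A_k$;
\item[(b)] $\Lip(h_k)\leqslant1+2\Theta_k$;
\item[(c)] $|\langle h_k,\nu_{n_k}\rangle|\geqslant c-2\Theta_k$;
\item[(d)] $\norm{h_k-h_{k-1}}_\infty\leqslant\theta_k$, and
$|\langle h_k-h_{k-1},\nu_{n_j}\rangle|\leqslant\theta_k$ for $j<k$.
\end{enumerate}

Suppose that stage $k-1$ is complete, and write $r=r_{k-1}$. The function
\[
 \phi=\max\{0,\,1-2r^{-1}\dist(\cdot,A_{k-1})\}
\]
is $2/r$-Lipschitz, and $\int(1-\phi)\,d\lambda\leqslant\Theta_{k-1}$.
Choose $0<\rho\leqslant\theta_k\min(1,r/4)$ so small that
$\norm{u}_\infty\leqslant\rho$ implies
$|\langle u,\nu_{n_j}\rangle|\leqslant\theta_k$ for $j<k$. This is possible
because the $\nu_{n_j}$ are finitely supported. Take $n=n_k$ larger than
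the previous indices and so large that
\begin{equation}\label{eq:choice}
 \norm{f_n}_\infty<\rho,\qquad
 |\langle f_n,\nu_n\rangle|-\int(1-\phi)\,d\lambda_n>c-\Theta_k,
\end{equation}
and that $(*)$ provides a set $A$ for $\lambda$, $\theta_k$ and $f_n$.
Lemma~\ref{lem:flat} gives $r'>0$ and a $1$-Lipschitz function $g$ which is
$\theta_k$-Lipschitz on $B(a,r')$ for each $a\in A$. We take $g$ so close
to $f_n$ that \eqref{eq:choice} still holds with $g$ in place of $f_n$. Put
\[
 u=\phi g,\qquad A_k=A_{k-1}\cap A,\qquad r_k=\min(r,r'),\qquad
 h_k=h_{k-1}\pm u,
\]
with the sign chosen so that
$|\langle h_k,\nu_n\rangle|\geqslant|\langle u,\nu_n\rangle|$.

Condition (d) follows from the choice of $\rho$. Since
$\norm{g}_\infty\Lip(\phi)\leqslant\theta_k$, inequality
\eqref{eq:leibniz} shows that $\Lip(u)\leqslant1+\theta_k$ and that $u$ is
$2\theta_k$-Lipschitz on $B(a,r')$ for $a\in A$. This gives (a). Applying
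\eqref{eq:cutoff} with $\psi=1-\phi$, and then \eqref{eq:choice} for $g$,
we get $|\langle u,\nu_n\rangle|\geqslant c-\Theta_k-\theta_k$, which gives
(c).

To check (b), take $x,y\in Q$. If $d(x,y)\geqslant r/2$, then
$|u(x)-u(y)|\leqslant2\rho\leqslant\theta_kd(x,y)$. If
$\phi(x)=\phi(y)=0$, then $u(x)=u(y)$. In both cases the bound for $h_k$
follows from that for $h_{k-1}$. In the remaining case, $x$ and $y$ lie in
a common ball $B(a,r)$ with $a\in A_{k-1}$. Condition (a) at stage $k-1$
then gives
\[
 |h_k(x)-h_k(y)|\leqslant(2\Theta_{k-1}+1+\theta_k)\,d(x,y).
\]
This completes the induction.

By (d), the functions $h_k$ converge uniformly to a function $h$, and
$\Lip(h)\leqslant2$ by (b). For every $k$, conditions (c) and (d) give
\[
 |\langle h,\nu_{n_k}\rangle|
 \geqslant c-2\Theta_k-\sum_{j>k}\theta_j\geqslant c/2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $M$ be a complete metric space in which no compact set contains an
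uncountable almost disjoint family of fragments. Let $\A$ be a maximal
almost disjoint family of fragments in $M$. If $(f_n)$ is weak*-null in
$\Lipzero(M)$ and $p_\Gamma(f_n)\to0$ for every $\Gamma\in\A$, then $(f_n)$
is Mackey-null.
\end{proposition}

\begin{proof}
We may assume that $\Lip(f_n)\leqslant1$. Let $Q\subset M$ be compact. Then
$f_n\to0$ uniformly on $Q$. We first verify $(*)$ for the restrictions to
$Q$, so fix $\lambda$ and $\theta$.

By hypothesis, only countably many members $\Gamma_i=\gamma_i(C_i)$ of $\A$
meet $Q$ in positive measure. Put $R=Q\cap\bigcup_i\Gamma_i$. By
maximality, every fragment in $Q$ meets $R$ in positive measure. The
measure $\HH$ is $\sigma$-finite on $R$, so the Lebesgue decomposition
theorem gives an $\HH$-null Borel set $Z\subset R$ such that $\lambda$ is
absolutely continuous with respect to $\HH$ on $R\setminus Z$. The Borel
set $P=(Q\setminus R)\cup Z$ contains no fragment.

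Let $Y_{n,i}$ be the Borel set of points $\gamma_i(s)$ for which
$(f_n\circ\gamma_i)'(s)$ exists and has modulus less than
$\theta/\Lip(\gamma_i^{-1})$. Since $p_{\Gamma_i}(f_n)\to0$, we have
$\HH(\Gamma_i\setminus Y_{n,i})\to0$ for each $i$. By absolute continuity,
$\lambda((Q\cap\Gamma_i)\setminus(Z\cup Y_{n,i}))\to0$ for each $i$.
Moreover, finitely many $\Gamma_i$ cover $R$ up to a set of arbitrarily
small $\lambda$-measure. Hence
\[
 \lambda\Bigl(Q\setminus\bigl(P\cup\textstyle\bigcup_iY_{n,i}\bigr)\Bigr)
 \longrightarrow0.
\]
For large $n$, inner regularity gives a compact set
$A\subset Q\cap(P\cup\bigcup_iY_{n,i})$ with
$\lambda(Q\setminus A)<\theta$.

Suppose that a fragment $\Gamma\subset A$ is $\theta$-steep for $f_n$. As
$\HH(\Gamma\cap P)=0$, some $\Gamma\cap Y_{n,i}$ has positive measure, and
so has a non-isolated point $\gamma_i(s)$. Taking difference quotients at
$s$ within $\gamma_i^{-1}(\Gamma)$ gives
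$|(f_n\circ\gamma_i)'(s)|\geqslant\theta/\Lip(\gamma_i^{-1})$. This
contradicts the definition of $Y_{n,i}$ and proves $(*)$.

Now suppose that $(f_n)$ is not Mackey-null. There is a weakly null
sequence $(\mu_n)$ with $\norm{\mu_n}\leqslant1/2$ and
$c=\limsup_n|\langle f_n,\mu_n\rangle|>0$. By Theorem~\ref{thm:tight},
there are a compact set $Q\subset M$ and convex combinations $\nu_n$ of
molecules of $Q$ with $\norm{\mu_n-\nu_n}\leqslant c/6$. Then
$\limsup_n|\langle f_n,\nu_n\rangle|\geqslant5c/6$. Take $h$ from
Lemma~\ref{lem:hump} and extend it to a $2$-Lipschitz function on $M$. We
obtain
\[
 \limsup_n|\langle h,\mu_n\rangle|\geqslant\frac{5c}{12}-\frac c3>0,
\]
which is impossible because $(\mu_n)$ is weakly null.
\end{proof}

\section{The characterisations}

One more lemma is needed to average along fewer than $\bb$ fragments at
once.

\begin{lemma}\label{lem:hilbert}
Let $\kappa<\bb$, and for each $\alpha<\kappa$ let $(u_n^\alpha)_n$ be a
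weakly null sequence in a Hilbert space. There are $n_1<n_2<\cdots$ such
that, for every $\alpha<\kappa$,
\[
 \Bigl\lVert2^{-k}\sum_{2^k\leqslant l<2^{k+1}}u_{n_l}^\alpha\Bigr\rVert
 \longrightarrow0\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Choose $\varphi_\alpha\in\N^\N$ such that
$|\langle u_i^\alpha,u_j^\alpha\rangle|\leqslant1/n$ whenever
$i\leqslant n$ and $j\geqslant\varphi_\alpha(n)$. Since $\kappa<\bb$, some
$\varphi$ with $\varphi(n)>n$ for all $n$ eventually dominates every
$\varphi_\alpha$. Put $n_1=1$ and $n_{l+1}=\varphi(n_l)$. For fixed
$\alpha$, all large $l$ and all $l'>l$, we have
$|\langle u_{n_l}^\alpha,u_{n_{l'}}^\alpha\rangle|\leqslant1/l$. For large
$k$, the square of the displayed norm is therefore at most
$2^{-k}(1+\sup_n\norm{u_n^\alpha}^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $M$ contains $\bb$ pairwise disjoint fragments, then
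Lemma~\ref{lem:large} and Proposition~\ref{prop:failure} give
$K_2(\F(M))\geqslant\theta$ for all $\theta<1$. Thus $K_2(\F(M))=1$ and
(K) fails.

Conversely, suppose that $M$ contains no such family. Then it contains no
$\theta$-system. By Lemma~\ref{lem:perfect} with $\kappa=\aleph_0$, no
compact subset contains an uncountable almost disjoint family. Use Zorn's
lemma to choose a maximal almost disjoint family $\A$ in $M$. By
Lemma~\ref{lem:large}, it has fewer than $\bb$ members.

Let $(f_n)$ be weak*-null in $\Lipzero(M)$. For each
$\Gamma=\gamma(C)\in\A$, the sequence $(J_\gamma^*f_n)$ is weak*-null in
$L_\infty(C)$, hence weakly null in $L_2(C)$. Lemma~\ref{lem:hilbert}
provides a single convex block subsequence $(G_k)$ such that
$(G_k\circ\gamma)'\to0$ in $L_2(C)$ for all these fragments. In particular,
$p_\Gamma(G_k)\to0$ for every $\Gamma\in\A$. By
Proposition~\ref{prop:criterion}, $(G_k)$ is Mackey-null.
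\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is
\cite[Corollary~2.3]{AR}. Lemma~\ref{lem:perfect} with $\kappa=\aleph_0$
and Proposition~\ref{prop:failure} give (3)$\Rightarrow$(4).

Assume (4), and let $R$ be the union of a maximal family of pairwise
disjoint fragments. The family is countable, so $R$ is Borel and countably
$1$-rectifiable. Its complement contains no fragment and is therefore
purely $1$-unrectifiable. This proves (5).

Assume (5). The rectifiable part lies in a Borel set $R$ on which $\HH$ is
$\sigma$-finite, and every fragment meets $R$ in positive measure. Hence
every almost disjoint family is countable. This step uses only the
$\sigma$-finiteness. Let $\Gamma_i=\gamma_i(C_i)$ enumerate a maximal
almost disjoint family and let $(z_i)$ be dense in $M$. If the family is
finite, omit the missing terms below. The formula
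\[
 \varrho(f,g)=\sum_i2^{-i}
 \min\bigl\{1,\ |f(z_i)-g(z_i)|+p_{\Gamma_i}(f-g)\bigr\}
\]
defines a metric on the unit ball of $\Lipzero(M)$. Its topology is coarser
than the Mackey topology by Lemma~\ref{lem:J}. A $\varrho$-convergent
sequence in the ball converges weak*, and hence in the Mackey topology by
Proposition~\ref{prop:criterion}. So the two topologies coincide, and (1)
holds.

Finally, suppose that the conditions fail and that $N$ contains a
bi-Lipschitz copy of $M$. By Lemma~\ref{lem:perfect}, $M$ contains $\bb$
pairwise disjoint fragments. So does the completion of $N$, and $\F(N)$
fails (K) by Theorem~\ref{thm:general}. Moreover, $\F(N)$ contains an
isomorphic copy of $\F(M)$, which is separable and fails (K). Thus $\F(N)$
embeds into no SWCG space and no $L_1$-space. If $\Lipzero(N)$ were
isomorphic to $\ell_\infty$, then $\F(N)$ would embed into the $L_1$-space
$\ell_\infty^*$.
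\end{proof}

This proof also identifies the weakly compact sets. Under condition (5),
with the notation above, put
\[
 H_n=n\sum_{i\leqslant n}
 \bigl([-1,1]\,\delta_{z_i}+J_{\gamma_i}(B_{L_\infty(C_i)})\bigr).
\]
A set $W\subset\F(M)$ is relatively weakly compact if and only if for every
$\varepsilon>0$ it lies in $H_n+\varepsilon B_{\F(M)}$ for some $n$.
Sufficiency is Grothendieck's criterion, since each $H_n$ is weakly
compact. For necessity, suppose that $W$ is relatively weakly compact and
that the inclusion fails for all $n$. Separation gives norm-one functions
$f_n$ and points $\mu_n\in W$ with
\[
 \langle f_n,\mu_n\rangle\geqslant\varepsilon+
 n\sum_{i\leqslant n}\bigl(|f_n(z_i)|+p_{\Gamma_i}(f_n)\bigr).
\]
As $W$ is bounded, $\varrho(f_n,0)\to0$. Then $f_n\to0$ uniformly on $W$,
which contradicts the same inequality.

\begin{proof}[Proof of Theorem~\ref{thm:mackey}]
If $\F(M)$ has (K), the hypothesis holds by Lemma~\ref{lem:perfect} and
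Proposition~\ref{prop:failure}. Under the hypothesis,
Lemma~\ref{lem:perfect} shows that no closed separable subset of $M$
contains an uncountable almost disjoint family. The criterion for Mackey
convergence now follows from Lemma~\ref{lem:J} and
Proposition~\ref{prop:criterion}.

If $(f_n)$ is weakly null in $\Lipzero(M)$, then $(J_\gamma^*f_n)$ is
weakly null in $L_\infty(C)$ for each fragment $\gamma(C)$. The inclusion
$L_\infty(C)\to L_1(C)$ is weakly compact and $L_\infty(C)$ has the
Dunford--Pettis property, so $p_\gamma(f_n)\to0$. Thus $(f_n)$ is
Mackey-null, which is the Dunford--Pettis property of $\F(M)$.

Every weakly Cauchy sequence in $\F(M)$ lies in $\F(N)$ for some closed
separable $N\subset M$. By Theorem~\ref{thm:separable}, $\F(N)$ is SWCG, so
the sequence converges weakly.
\end{proof}

\section{A planar example without products}

The example is a Cantor family of graphs in which the vertical gaps have
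very different sizes above different points.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $I=[1/4,1/2]$. For $u\in\{0,1\}^\N$ put
\[
 \phi_u(x)=\sum_{n=1}^\infty u_nx^{4^n},\qquad
 M=\{(x,\phi_u(x)):x\in I,\ u\in\{0,1\}^\N\}.
\]
The map $u\mapsto\phi_u$ is continuous into $C^1(I)$, and
$|\phi_u'|\leqslant1$ on $I$. If $u$ and $v$ first differ at $n$, then
\begin{equation}\label{eq:gap}
 \tfrac12x^{4^n}\leqslant|\phi_u(x)-\phi_v(x)|\leqslant2x^{4^n}
 \qquad(x\in I).
\end{equation}
So $M$ is a compact union of uncountably many pairwise disjoint fragments,
and $\F(M)$ fails (K) by Theorem~\ref{thm:separable}.

Call a sequence of positive numbers $\rho_k\to0$ \emph{good at $x$} if
$\min_n|\log(x^{4^n}/\rho_k)|\to\infty$. For instance,
$\rho_k=x^{2\cdot4^k}$ is good at $x$. We claim that along good scales $M$
collapses to a line. More precisely, let $p=(x,\phi_u(x))$, let $(\rho_k)$
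be good at $x$, and let $q_k\in M$. Then
\begin{equation}\label{eq:line}
 (q_k-p)/\rho_k\to w\quad\Longrightarrow\quad w\in\R\,(1,\phi_u'(x)).
\end{equation}
To see this, write $q_k=(x_k,\phi_{v_k}(x_k))$. Since $x_k-x=O(\rho_k)$ and
the graphs are $1$-Lipschitz, $\phi_{v_k}(x)-\phi_u(x)=O(\rho_k)$. By
\eqref{eq:gap}, it follows that $v_k\to u$. By \eqref{eq:gap} and goodness,
the same difference is in fact $o(\rho_k)$. As $\phi_{v_k}\to\phi_u$ in
$C^1(I)$, we get
$\phi_{v_k}(x_k)-\phi_u(x)=\phi_u'(x)(x_k-x)+o(\rho_k)$, which proves
\eqref{eq:line}.

Next, every sequence of positive numbers $r_k\to0$ has a subsequence that
is good at almost every $x\in I$. Indeed, pass to a subsequence with
$\ell_k=\log(1/r_k)\geqslant4^k$. Let $Z_k$ be the set of
$a\in[\log2,\log4]$ such that $|4^na-\ell_k|\leqslant\sqrt{\ell_k}$ for
some $n$. Any such $n$ satisfies $4^n\geqslant\ell_k/3$, so
\[
 |Z_k|\leqslant2\sqrt{\ell_k}\sum_{4^n\geqslant\ell_k/3}4^{-n}
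 \leqslant8/\sqrt{\ell_k}\leqslant8\cdot2^{-k}.
\]
The Borel--Cantelli lemma and the substitution $a=\log(1/x)$ prove the
assertion.

Suppose now that $\Phi:C\times K\to M$ is a bi-Lipschitz embedding, where
$C\subset\R$ has positive measure and may be assumed compact. Let
$t_k\to t$ in $K$, with $r_k=d_K(t_k,t)>0$. We may assume that $(r_k)$ is
good almost everywhere. Put $\gamma=(\gamma_1,\gamma_2)=\Phi(\cdot,t)$, and
let $C_0$ be the set of density points of $C$ at which $\gamma$ is
differentiable. For $s\in C_0$ we have $\gamma'(s)\ne0$. Furthermore, for
every $\tau\in\R$ and every positive sequence $\rho_k\to0$, density
provides points $s_k\in C$ with
\begin{equation}\label{eq:density}
 (\gamma(s_k)-\gamma(s))/\rho_k\longrightarrow\tau\gamma'(s).
\end{equation}
Taking a sequence that is good at $\gamma_1(s)$, we see that $\gamma'(s)$
spans the line in \eqref{eq:line} for $p=\gamma(s)$. That line is not
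vertical, so $\gamma_1'(s)\ne0$ on $C_0$. By Lemma~\ref{lem:local},
$\gamma_1$ is bi-Lipschitz on a compact subset of $C$ of positive measure.
We can therefore choose $s\in C_0$ such that $(r_k)$ is good at
$\gamma_1(s)$.

The vectors $(\Phi(s,t_k)-\gamma(s))/r_k$ are bounded. Along a subsequence
they converge, and by \eqref{eq:line} the limit is $\tau\gamma'(s)$ for
some $\tau$. Applying \eqref{eq:density} with $\rho_k=r_k$, we find
$s_k\in C$ such that
\[
 |\Phi(s,t_k)-\Phi(s_k,t)|=o(r_k).
\]
But $(s,t_k)$ and $(s_k,t)$ are at distance at least $r_k$, so $\Phi^{-1}$
is not Lipschitz. This is a contradiction.
\end{proof}

\section{Further questions}

Theorems~\ref{thm:general} and~\ref{thm:separable} give exact conditions
for (K) and for strong weak compact generation. They do not characterise
the other two conclusions of \cite[Theorem~1]{KK}, which concern $L_1$ and
$\ell_\infty$, and counting fragments cannot do so. For example, a
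countable compact planar set containing rescaled square grids of every size
has no fragments. By the theorem of Naor and Schechtman \cite{NS}, its
Lipschitz-free space still does not embed into $L_1$.

The Mackey criterion in Theorem~\ref{thm:mackey} implies the
Dunford--Pettis property. It therefore fails for $M=\ell_2$, whose
Lipschitz-free space lacks that property \cite[Corollary~3]{Mason} and its
proof. The hypothesis on fragments enters our argument only through
condition $(*)$ of Lemma~\ref{lem:hump}, which suggests the following
question.

\begin{question}
Does the criterion in Theorem~\ref{thm:mackey} hold for every complete
metric space of finite Hausdorff dimension?
\end{question}

Avil\'es and Rodr\'iguez \cite{AR} ask for the optimal cardinal below which
(K) is preserved by $\ell_1$-sums. Our results give the answer $\bb$ for
copies of $L_1[0,1]$, but Lemma~\ref{lem:hilbert} relies on orthogonality
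and does not apply to general summands.

\begin{question}
Does the $\ell_1$-sum of fewer than $\bb$ reflexive spaces always have (K)?
\end{question}

\section*{Use of artificial intelligence}

The new results and the text of this paper were produced by an AI language
model. They have not been refereed.

\end{document}
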